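\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ws}{\widetilde\sigma}
\newcommand{\bt}{\bar\tau}
\newenvironment{pf}{\noindent{\bf Proof:}\ }{\qed\medskip}

\begin{document}

\title{Scalar Curvature and the Size of Essential Spheres in 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotically sharp Penrose inequality for metrics approaching the Sigma constant of a closed 3-manifold $M$ with $\sigma(M)\le0$. The gap to $\sigma(M)$ controls the area of the least essential 2-sphere, and the best constant is the number of closed hyperbolic summands of $M$. We also determine which $M$ are tame, and the optimal rate of curvature blow-up for all others.
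\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

This paper concerns the effect of the sphere decomposition of a 3-manifold on metrics which almost realize its Sigma constant. The setting is that of Anderson \cite{A1,A2}.

Let $M$ be a closed, connected, oriented 3-manifold with Sigma constant $\sigma(M)\le 0$. For a metric $g$ of volume $v$, scalar curvature $s$ and trace-free Ricci curvature $z$, put
\begin{equation}
\ws(g)=\Bigl(v^{1/3}\int_M\min(s,0)^2\Bigr)^{1/2}-|\sigma(M)|,\qquad
\cZ^2(g)=v^{1/3}\int_M|z|^2 .
\end{equation}
Then $\inf\ws=0$, and a sequence of metrics is {\it minimizing} if $\ws\to0$. The manifold is {\it $\sigma$-tame with exponent $p$} if $\ws^{\,p}\cZ^2$ is bounded along some minimizing sequence, and {\it tame} if this holds with $p=0$.

The Main Theorem of \cite{A2} geometrizes the irreducible $\sigma$-tame manifolds and evaluates their Sigma constant. Perelman \cite{P1,P2} later obtained these conclusions with no tameness assumption. In particular, for every $M$ as above,
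\begin{equation}\label{sigma}
\sigma(M)=-6V^{2/3},
\end{equation}
where $V=V(M)$ is the volume of the hyperbolic pieces of $M$ at curvature $-1$, c.f. \cite{A3}, \cite[\S93]{KL1}. Agol, Storm and Thurston \cite{AST} extended the resulting volume bound to manifolds with minimal boundary. For closed hyperbolic $M$, Mondal and Yau \cite{MY} recently showed that metrics with $s\ge-6$ and volume near $V$ are close to hyperbolic off a set of small volume.

Formula (\ref{sigma}) does not see connected sums. Our main result is the next term, which does. Let $\sys(g)$ be the infimum of the areas of homotopically non-trivial maps $S^2\to M$. Let $k=k(M)$ be the number of closed hyperbolic manifolds in the prime decomposition of $M$.

\medskip\noindent
{\bf Main Theorem.} {\it Suppose $\sigma(M)\le0$ and $M$ is reducible. Then, over all unit volume metrics on $M$,}
\begin{equation}\label{main}
\liminf_{\ws(g)\to0}\ \frac{\ws(g)}{\sqrt{16\pi\,\sys(g)}}\;=\;k(M).
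\end{equation}
\medskip

Thus, along any minimizing sequence of unit volume, Perelman's inequality $\min s\le\sigma(M)$ improves to
$$\min s\;\le\;\sigma(M)-(k-o(1))\sqrt{16\pi\,\sys(g)},$$
and the constant $k$ is optimal for every $M$. No bound on curvature, diameter or collapse is assumed. The restriction to small $\ws$ is necessary, c.f. Remark \ref{large}.

The second result settles the tameness of every $M$.

\begin{theorem}\label{tame}
Suppose $\sigma(M)\le0$. If $M$ is irreducible or $k(M)=0$, then $M$ is tame. In all other cases
$$0<\liminf_{\ws(g)\to0}\ \ws(g)\,\cZ^2(g)<\infty ,$$
so that $M$ is $\sigma$-tame with exponent $1$ and with no smaller exponent.
\end{theorem}

Anderson \cite[\S0]{A2} observed that geometrization should give exponent $1$, by means of model metrics like those of \S7. The new content of both theorems is in the lower bounds. The Main Theorem is an analogue for closed manifolds of the Riemannian Penrose inequality \cite{HI,B}. Related results on non-compact manifolds are the renormalized volume bound of Brendle and Chodosh \cite{BC}, and the work of Dong and Song on small mass \cite{DS1,DS2}. We do not obtain a rate for the $o(1)$ above. We also count only one neck for each hyperbolic summand, so there is no analogue here of Bray's bound on total area.

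\medskip
The plan of the proof is as follows. A conformal change, made in \S6, reduces the problem to metrics with $s\ge-6$ and volume at most $V+d$, with $d$ small. In \S2 we show that by time $Cd^2$ the Ricci flow has split off each closed hyperbolic summand as a smooth component. Nothing is known about the geometry of $g$ at length scales below $d$. In \S3 it is compared with the smooth component through the heat flow, using a weight $K$ which discards the part of $M$ lost in singularities.

The core of the paper is \S4--\S5. In \S4 we show that the Euclidean logarithmic Sobolev inequality holds for $(g,K)$ at scales much larger than $d$, with a sharp first order error given by the volume which the flow later loses. In \S5 an inverse mean curvature flow from an essential sphere produces test functions which force that error to be at least the Penrose mass of the sphere. Test functions of this kind were introduced by Bray and Neves \cite{BN}. The entropy computation adapts that of Ni \cite{N}. The view of mass as a lower semicontinuous isoperimetric defect is taken from Huisken and Jauregui--Lee \cite{JL}, and the relation between mass and Perelman's $\mathcal F$-functional from Haslhofer \cite{H}.

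\section{Background Setting and Results.}

This section collects the facts about Ricci flow and inverse mean curvature flow that are needed.

Put $x=x_g=\max(-s,0)/6$. By H\"older's inequality, the Yamabe constant of $g$ is at least $-\|6x\|_{L^{3/2}}$. Hence (\ref{sigma}) gives, on any closed oriented 3-manifold,
\begin{equation}\label{per}
\int x^{3/2}\ \ge\ V .
\end{equation}

We use the Ricci flow in the normalization $\partial_tg=-2E$, where $E=\Ric+2g$. It is obtained from an ordinary Ricci flow $\tilde g$ by setting $g(t)=e^{-4t}\tilde g((e^{4t}-1)/4)$. With $\rho=\operatorname{tr}E=s+6$, $\Box=\partial_t-\Delta$, and $\Delta_L$ the Lichnerowicz Laplacian,
\begin{equation}\label{evol}
\Box\rho=2|E|^2-4\rho,\qquad \partial_t\,dV=-\rho\,dV,\qquad \partial_tE=\Delta_LE-4E .
\end{equation}

{\bf (R1)} \cite{P2,KL1}. The flow with surgery exists for all time. It preserves $\rho\ge0$ and $V$, and surgeries do not increase volume. For large $t$, each closed hyperbolic summand is a component without surgeries. On it, $g(t)$ tends to the hyperbolic metric modulo diffeomorphisms.

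{\bf (R2)} \cite[6.8]{P2}, c.f. also \cite{KL1,Ba}. Given $w>0$, there are $\theta,\bar r,C>0$ with the following property. Suppose a ball of radius $r\le\bar r\min(\sqrt t,1)$ at time $t$ has sectional curvature $\ge-r^{-2}$ and volume $\ge wr^3$, and that the surgery scale is sufficiently small compared with $r$. Then the concentric ball of radius $r/4$ is unaffected by surgery on $[t-\theta r^2,t]$, and $|Rm|\le Cr^{-2}$ there. Here we have included the Hamilton--Ivey pinching. The constants do not depend on the initial metric, which may be scaled up until it is normalized and the times in question are as large as desired.

{\bf (R3)} \cite[\S1, Thms.\ 1.3, 1.13]{KL2}. As the surgery scale tends to $0$, the flows subconverge to a singular Ricci flow. This is a spacetime with initial slice $(M,g)$. On each bounded time interval $\rho$ is proper and integrable, and the convergence is smooth on the sublevel sets of $\rho$. Every point has a parabolic neighborhood of bounded geometry at scale $(1+\rho)^{-1/2}$. In each component of a time slice, only finitely many points have worldlines which do not extend back to time $0$.

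{\bf (IMCF)} \cite[\S\S1--6]{HI}. Let $E_0$ be a bounded, connected, outward minimizing domain in a complete 3-manifold with conical ends. Suppose its boundary is $C^{1,\alpha}$ with bounded mean curvature $H$. Then there is a unique proper weak inverse mean curvature flow $E_t=\{\phi<t\}$ starting at $E_0$. The sets $E_t$ are connected, with $C^{1,\alpha}$ boundary of area $A(t)=e^tA(0)$, and $H=|\nabla\phi|$ almost everywhere. The set $E_t^+=\operatorname{int}\{\phi\le t\}$ is the strictly minimizing hull of $E_t$. One has $|\nabla\phi|\le\sup_{\partial E_0}H+C/\delta$ at the center of any $\delta$-ball with bounded geometry at scale $\delta$. While $\partial E_t$ is connected and lies in a region where $s\ge-6$, the quantity $\cH=\int_{\partial E_t}H^2$ satisfies, in the sense of distributions,
\begin{equation}\label{geroch}
\cH'\le 8\pi+6A-\tfrac12\cH .
\end{equation}

\section{The Flow above the Scale of the Deficit.}

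Throughout \S2--\S5, $M$ is reducible with closed hyperbolic summands $N_1,\dots,N_k$, $k\ge1$. We consider a sequence of metrics satisfying
\begin{equation}\label{hyp}
s\ge-6,\qquad \vol M\le V+d,\qquad 0<d\to0 .
\end{equation}
The index is suppressed, $d$ is taken small, and $o(1)$ and $\ll$ refer to this sequence. Constants $c,C$ depend only on $M$, while $C_g$ may depend on the metric. We write $(N,h)$ for any one of the $N_j$ with its hyperbolic metric.

The purpose of this section is to control the flow on $N$ from time $Cd^2$ on.

\begin{proposition}\label{smooth}
There are $L=L(M)$ and a singular flow starting at $g$ in which $N$ is a smoothly evolving component for all $t\ge t_1=L^2d^2$. For $t_1\le t\le1$, the metric $g(t)$ on $N$ is uniformly bi-Lipschitz to $h$, and
\begin{equation}\label{est}
\int_N\rho\le Cd,\qquad |E|\le Cd^{1/2}t^{-5/4},\qquad \rho\le Cd\,t^{-3/2}.
\end{equation}
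For each fixed $T>0$, $g(t)\to h$ smoothly modulo diffeomorphisms, uniformly in $t\ge T$.
\end{proposition}

\begin{pf}
By (R3), it suffices to prove this for flows with sufficiently fine surgery. By (R1) and (\ref{per}) the volume never falls below $V$, so
\begin{equation}\label{loss}
\int_0^\infty\!\!\int\rho\le d .
\end{equation}

Fix a small $\eta>0$. Suppose that the component $N$ exists and is $\eta$-close to $h$ in $C^2$, modulo diffeomorphisms, for all $t\ge t_*$, where $t_*\ge1$. This is true for large $t_*$ by (R1). By (R2) the component extends back by a definite time $\theta$, with bounded geometry. As $d\to0$, any limit of such flows has $\rho\equiv0$ by (\ref{loss}), and hence $E\equiv0$ by (\ref{evol}). By Mostow rigidity the limit is $h$. So for small $d$ the closeness holds for $t\ge t_*-\theta/2$. By iteration it holds for $t\ge1$, and the same argument gives smooth convergence there.

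Next let $t\le1$. Suppose that the component exists on $[t,1]$, with
\begin{equation}\label{ind}
|E(t')|\le1/t'\ \ \text{for } t'\in[t,1],\qquad \int_t^1\sup|E|\le1 .
\end{equation}
Then $g(t)$ is uniformly bi-Lipschitz to $h$ and $|Rm|\le C/t$. By (R2), the component extends back to time $(1-\theta)t$ with $|Rm|\le C/t$, for a new constant $\theta$. In particular the integral of $\sup\rho$ over $[(1-\theta)t,3]$ is bounded. By (\ref{evol}),
\begin{equation}\label{total}
\frac d{dt}\int_N\rho=\int_N(2|E|^2-\rho^2-4\rho)\ge-(4+\sup\rho)\int_N\rho .
\end{equation}
Together with (\ref{loss}), this gives $\int_N\rho\le Cd$ on $[(1-\theta)t,2]$. The equality in (\ref{total}) then gives $\int_{t'}^{2t'}\!\int_N|E|^2\le Cd$ for $t'\in[(1-\theta)t,1]$.

Now apply the parabolic mean value inequality at scale $\sqrt{t'}$, first to $|E|$ and then to $\rho$, using (\ref{evol}). This yields (\ref{est}) at all times $t'\ge(1-\theta/2)t$, with constants independent of $t$ and $L$. For $t'\ge L^2d^2$ and $L$ large, (\ref{est}) implies (\ref{ind}). So the induction continues down to $t_1$. Smooth convergence for $t\ge T$ follows as before.
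\end{pf}

Define the {\it mass} of the summand $N$ by
\begin{equation}
\mu=\vol(N,g(t_1))-\vol(N,h).
\end{equation}
By (\ref{per}), $\int_{t_1}^\infty\!\int_N\rho\le\mu\le d$. If $t\gg d^2$, then (\ref{est}) and (\ref{total}) give
$$\int_N\rho(t')\ge(1-o(1))\,e^{-(4+o(1))(t'-t)}\int_N\rho(t)\qquad\text{for } t'\ge t.$$
Integrating in $t'$,
\begin{equation}\label{fourmu}
\int_N\rho(t)\le4\mu+o(d)\qquad\text{for } d^2\ll t\le1 .
\end{equation}

\section{The Weight $K$.}

In this section we transfer estimates from $(N,g(t_1))$ back to the initial metric. Let $\cM$ be the part of the singular flow over $[0,t_1]$.

By (R3), the points of $\cM$ which cannot be flowed back to time $0$ form a closed, countable union of curves. Removing it does not change the fundamental group of the 4-manifold $\cM$, and what remains retracts to $M$. So $\pi_1(\cM)=\pi_1(M)$, and every cover $M'\to M$ extends to a cover $\cM'\to\cM$.

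Fix such a cover, possibly trivial. Let $N'$ be a compact component of its final slice lying over $N$, of degree at most $C$. Let $P$ be the minimal heat operator on $\cM'$, that is, the increasing limit of the solution operators of Dirichlet problems on compact domains. Let $K$ be the image of $1_{N'}$ under its adjoint. Thus
\begin{equation}\label{dual}
-\partial_tK=\Delta K-\rho K,\qquad 0\le K\le1,\qquad \int_{N'}Pf=\int_{M'}fK .
\end{equation}
Unless a time is specified, $K$ means its value at time $0$. For $U\subset M'$ put $|U|_K=\int_UK$.

\begin{proposition}\label{weight}
One has
\begin{equation}\label{K}
\int_{M'}|\nabla K|^2\le Cd,\qquad \int_{M'}K(1-K)\le Cd^3 .
\end{equation}
If $U\subset M'$ has compact boundary and $a=\int_{\partial U}K$, then
\begin{equation}\label{iso}
\min\bigl(|U|_K,\,|M'\setminus U|_K\bigr)\le C(a^{3/2}+da).
\end{equation}
If $f$ is bounded with bounded derivatives, $\inf f>0$, $u=Pf$ and $I=\int K|\nabla f|^2/f$, then
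\begin{equation}\label{transfer}
\int_{N'}\frac{|\nabla u|^2}u\le e^{4t_1}I,\qquad
\int_{N'}u\log u\ge\int_{M'}Kf\log f-Ct_1I .
\end{equation}
\end{proposition}

\begin{pf}
{\it Maximum principle.} Let $w$ be a subsolution of the heat equation which is bounded on sublevel sets of $\rho$ and is $o(\rho)$ as $\rho\to\infty$. Then $w\le Pw(0)$. To see this, subtract $Pw(0)$ and a small multiple of the supersolution $e^{4t}\rho$. The result is negative outside a sublevel set of $\rho$. That set covers a compact set, so the usual maximum principle applies to it. In particular $P1=1$, so $K$ has integral $\vol N'$ at every time. It also follows that the weight of a finite regular cover of $M'$, with $N'$ replaced by its connected preimage, is the lift of $K$.

{\it Forward estimates.} Let $f$ be bounded with bounded derivatives, and $u=Pf$. Interior estimates give $|\nabla u|\le C_g(1+\rho)^{1/2}$. Since $\Box|\nabla u|\le2|\nabla u|$, we obtain $|\nabla u|\le e^{2t}P|\nabla f|$. So $|\nabla u|$ is bounded, and the maximum principle applies to all the quantities below.

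If $\inf f>0$, then
$$\Box\frac{|\nabla u|^2}u\le4\frac{|\nabla u|^2}u,\qquad \Box\bigl(P(f\log f)-u\log u\bigr)=\frac{|\nabla u|^2}u .$$
Hence $|\nabla u|^2/u\le e^{4t}P(|\nabla f|^2/f)$, and $P(f\log f)-u\log u\le CtP(|\nabla f|^2/f)$. Integration over $N'$ gives (\ref{transfer}).

If $0\le f\le1$, then $te^{-4t}|\nabla u|^2+u^2/2$ is a subsolution, so $|\nabla u|\le Ct^{-1/2}$. Since $\Box(P(f^2)-u^2)=2|\nabla u|^2$, it follows that $P(f^2)-u^2\le C\sqrt t\,P|\nabla f|$. Letting $f\to1_U$, we get
$$\int_{N'}u=|U|_K,\qquad\int_{N'}|\nabla u|\le Ca,\qquad\int_{N'}u(1-u)\le Cda .$$
Some superlevel set of $u$, at a level in $(\frac13,\frac23)$, therefore has perimeter at most $Ca$ and volume within $Cda$ of $|U|_K$. The isoperimetric inequality of $N'$ gives (\ref{iso}).

{\it Backward estimates.} Since $P$ is minimal, (\ref{evol}) and Duhamel's formula give, for each $t\in[0,t_1]$,
\begin{equation}\label{duh}
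\int\rho K(t)+2\int_t^{t_1}\!\!\int|E|^2K\le e^{4t_1}\int_{N'}\rho\le Cd .
\end{equation}
In particular $\rho^2K$ is integrable on $\cM'$. Put $v=|\nabla K|^2/K+\rho K-2\Delta K$. In our normalization, Perelman's identity \cite[9.1]{P1} reads
\begin{equation}\label{v}
(-\partial_t-\Delta+\rho)v=-2|E-\nabla^2\log K|^2K+4v+8\Delta K .
\end{equation}
In a connected product neighborhood, $K$ is positive up to some time and vanishes afterwards. So $v$ extends continuously by $0$ to $\{K=0\}$.

Integrate (\ref{v}) against a cutoff $\chi(\rho/\Lambda)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. If $M'$ is non-compact, also use a spatial cutoff, which can be removed first because $K$ is integrable. By (R3), the time derivative and Laplacian of $\chi(\rho/\Lambda)$ are at most $C_g\rho$. By interior estimates, $|v|$ is at most $C_g(1+\rho)$ times the mean of $K$ over a parabolic neighborhood of size comparable to $(1+\rho)^{-1/2}$. The error terms are therefore bounded by
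$$C_g\iint_{\rho\ge\Lambda/C_g}\rho^2K+C_g\int_{\rho\ge\Lambda}\rho K(t),$$
which tends to $0$ as $\Lambda\to\infty$. Thus
$$\int\Bigl(\frac{|\nabla K|^2}K+\rho K\Bigr)(t)\le e^{4t_1}\int_{N'}\rho\le Cd\qquad\text{for } 0\le t\le t_1 .$$
This gives the first part of (\ref{K}). With the same cutoffs, $\frac d{dt}\int K^2=\int(2|\nabla K|^2+\rho K^2)\le Cd$. Since $K=1_{N'}$ at time $t_1$, the second part follows.
\end{pf}

By (\ref{K}), the set $\{\frac12\le K\le\frac34\}$ has volume at most $Cd^3$. As in the slicing argument of \cite{DS1}, the coarea formula gives a level $b\in(\frac12,\frac34)$ such that $G=\{K>b\}$ satisfies
\begin{equation}\label{G}
\area\partial G\le Cd^2,\qquad |M'\setminus G|_K+\int_G(1-K)\le Cd^3 .
\end{equation}
We will also need the following standard capacity estimate.

\begin{lemma}\label{cap}
Let $M'=M$ and $a<b$. Suppose $\varphi$ is Lipschitz, $\int K|\nabla\varphi|^2\le C_0d$, and $|\{\varphi\le b\}|_K=o(1)$. Then $|\{\varphi\le a\}|_K\le C_1d^3$, where $C_1$ depends on $M$, $C_0$ and $b-a$.
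\end{lemma}

\begin{pf}
Let $w(y)=|\{\varphi\le y\}|_K$ and $p(y)=\int_{\{\varphi=y\}}K$. If $w(a)\ge d^3$, then (\ref{iso}) gives $p\ge cw^{2/3}$ on $[a,b]$. By the coarea formula and Cauchy--Schwarz,
$$(b-a)^2\le\int K|\nabla\varphi|^2\cdot\int_a^b\frac{w'}{p^2}\le CC_0\,d\,w(a)^{-1/3}.\vspace{-\baselineskip}$$
\end{pf}

\section{Entropy and Mass.}

This section shows that $\mu$ controls, with the sharp constant, the failure of the Euclidean logarithmic Sobolev inequality. For $f\ge0$ of integral $n$, put
$$\cW(f,\tau)=\tau\int\frac{|\nabla f|^2}f-\int f\log f+n\log n-\Bigl(3+\frac32\log4\pi\tau\Bigr)n .$$
On $N$ the integrals are taken with the volume measure. On $M'$ they are taken with $K\,dV$, and we write $\cW_K$. Here $N'=N$. Put $\kappa(\tau)=(4\pi)^{-3/2}\tau^{-1/2}$.

On $(N,h)$, the infimum of $\cW(\cdot,\tau)$ over functions of integral $1$ tends to $0$ as $\tau\to0$, c.f. \cite[\S3.1]{P1}. By Proposition \ref{smooth} we may therefore choose $T\to0$, with $T\ge d$, and $\varepsilon\to0$, with $\varepsilon\ge\sqrt T$, so that
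\begin{equation}\label{lsi}
\cW(u,\tau)\ge-\varepsilon\int u\quad\text{on }(N,g(T)),\quad\text{for all }u\ge0\text{ and }\tau\in[T,2T].
\end{equation}

\begin{proposition}\label{entropy}
Suppose $\varepsilon\ll d/\sqrt\tau\ll1$. Let $f\ge0$ be a bounded function on $M'$, with $\sqrt f$ Lipschitz, $\int fK=1$ and $\tau\int K|\nabla f|^2/f\le2$. Then
\begin{equation}\label{sharp}
\cW_K(f,\tau)\ge-(4\mu+o(d))\,\kappa(\tau).
\end{equation}
\end{proposition}

\begin{pf}
By approximation, assume $f$ is as in (\ref{transfer}). Let $u$ be the heat flow on $N\times[t_1,T]$ with $u(t_1)=Pf$. Note that $t_1\ll\tau\ll T$. Put
$$\bt=\tau+t,\qquad n(t)=\int u,\qquad I(t)=\int\frac{|\nabla u|^2}u,\qquad \cW(t)=\cW(u(t),\bt).$$
By (\ref{transfer}), $\cW(t_1)\le\cW_K(f,\tau)+C(t_1/\tau+t_1)$, and this error is $o(d\kappa)$, where $\kappa=\kappa(\tau)$. So it suffices to prove (\ref{sharp}) for $\cW(t_1)$, and we may assume $\cW(t_1)\le0$.

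{\it Step 1.} By the Bochner formula and (\ref{evol}),
$$I'=-2\int u|\nabla^2\log u|^2+4I-\int\rho\frac{|\nabla u|^2}u\le-\frac23I^2+4I .$$
Hence $\bt I\le C$, and $\|u\|_{L^3}\le C/\bt$ by the Sobolev inequality. By (\ref{est}), $\|\rho\|_{L^{3/2}}\le Cd\,t^{-1/2}$ and $\|\rho\|_{L^2}\le Cd\,t^{-3/4}$. Since $n'=-\int\rho u$, it follows that $n=1-o(1)$ on $[t_1,T]$. Differentiating $\cW$ gives
\begin{equation}\label{dW}
\cW'=-\mathcal D+4\bt I+\int\rho\,q ,
\end{equation}
where
$$\mathcal D=2\bt\int u\Bigl|\nabla^2\log u+\frac g{2\bt}\Bigr|^2,\qquad
q=u\log\frac{(4\pi\bt)^{3/2}u}n+2u-\bt\frac{|\nabla u|^2}u .$$
Integrating, and using (\ref{lsi}),
\begin{equation}\label{intW}
\cW(t_1)\ge\int_{t_1}^T\mathcal D-\int_{t_1}^T\!\!\int\rho\,q-o(d\kappa).
\end{equation}

Since $q\le C(u+\bt^{3/4}u^{3/2})$, H\"older's inequality gives $\int\rho q\le Cd\,(t\bt)^{-3/4}$. This has two consequences. First, $\int\mathcal D\,dt\to0$. Second, for fixed $\eta>0$, the times outside $J=[\eta\tau,\tau/\eta]$ contribute at most $C\eta^{1/4}d\kappa$ to $\iint\rho q$.

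{\it Step 2.} Put $Q=q+u+2\bt\Delta u$. We claim that on $N\times J$,
\begin{equation}\label{gauss}
\bt u\le(1+o(1))\kappa,\qquad Q\le o(\tau^{-3/2}).
\end{equation}
Rescale by $\tau^{-1}$ about any sequence of points. By Proposition \ref{smooth}, the flows converge at positive times to a static flat manifold of Euclidean volume growth, hence to $\mathbb R^3$. The functions $\tau^{3/2}u$ subconverge smoothly to a non-negative solution of the heat equation, of integral at most $1$.

If the limit is $0$, then (\ref{gauss}) holds along the sequence. Otherwise it is positive. Since $\int\mathcal D\,dt\to0$, it then has the form $a(4\pi\bt)^{-3/2}e^{-|y-y_0|^2/4\bt}$ at each time, with $a\le1$. For this function $Q=u\log a\le0$. This proves (\ref{gauss}).

{\it Step 3.} By (\ref{evol}),
$$\frac d{dt}\Bigl(\bt\int\rho u\Bigr)=\int\rho\,(u+2\bt\Delta u)+\bt\int u\,(2|E|^2-4\rho-\rho^2).$$
Therefore
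$$\int_J\!\int\rho q\le\int_J\!\int\rho Q+\sup_{N\times J}(\bt u)\cdot\Bigl(\int\rho(\eta\tau)+2\int_J\!\int|E|^2\Bigr).$$
The first term is $o(d\kappa)$, by (\ref{gauss}) and (\ref{est}). By (\ref{total}), the last factor equals $\int\rho(\tau/\eta)+\int_J\int(\rho^2+4\rho)$. This is at most $4\mu+o(d)$, by (\ref{est}) and (\ref{fourmu}). Substitute in (\ref{intW}) and let $\eta\to0$.
\end{pf}

\section{Essential Spheres and the Penrose Inequality.}

This section proves the following bound for each hyperbolic summand separately.

\begin{theorem}\label{penrose}
Under the assumptions (\ref{hyp}), $\ \sqrt{\pi\,\sys(g)}\le\mu+o(d)$.
\end{theorem}

An essential sphere is found in \S5.1. It is flowed outward in \S5.2, and the flow is combined with Proposition \ref{entropy} in \S5.3.

\medskip
{\bf 5.1.} By (R3), the complement of finitely many points in $N\times\{t_1\}$ flows back to an open subset of $M$. So $\Gamma=\pi_1(N)$ is a free factor of $\pi_1(M)$. It has infinite index, since $M$ is reducible. Let $M'$ be the non-compact cover of $M$ with $\pi_1(M')=\Gamma$, and let $N'\cong N$ be the corresponding lift. In any connected finite cover of $\cM'$ the preimage of $N'$ is connected, so \S3 applies to such covers as well.

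A closed, two-sided, non-separating surface in $M'$ defines a double cover, which its two lifts divide into halves of equal weight. By (\ref{iso}) on this cover,
\begin{equation}\label{nonsep}
\text{every such surface has area at least } c .
\end{equation}

Fix a small $v_0=v_0(M)>0$. Let $X\subset M'$ minimize
$$\area\partial X+3\vol X\qquad\text{subject to}\qquad |M'\setminus X|_K\le v_0 .$$
This is a $\mu$-bubble in the sense of Gromov. A minimizer exists because $K$ is integrable.

\begin{lemma}\label{X}
The set $X$ is compact and connected, with
\begin{equation}\label{Xest}
\area\partial X\le Cd^2,\qquad|M'\setminus X|_K\le Cd^3 .
\end{equation}
Its boundary consists of separating spheres, with mean curvature $3$ in the direction of $X$. At least one of them is homotopically non-trivial.
\end{lemma}

\begin{pf}
Let $w=|M'\setminus X|_K$. Then $\vol X\ge|M'|_K-w$, and comparison with $G$ gives $\area\partial X\le Cd^2+3w$, by (\ref{G}). By density estimates and bounded geometry of $M'$, a minimizer of finite volume and perimeter is compact. If $w\ge d^3$, then (\ref{iso}) gives $\area\partial X\ge cw^{2/3}\ge6w$, since $v_0$ is small. In either case $\area\partial X\le Cd^2$, and (\ref{Xest}) follows from (\ref{iso}).

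The constraint is thus inactive, and $\partial X$ is smooth and stable with $H=3$. By (\ref{iso}), one component of $X$ carries almost all of the weight. By minimality there are no others.

On a component $\Sigma$ of $\partial X$, use stability with the test function $1$. With the Gauss equation, this gives
$$4\pi\chi(\Sigma)\ge\int_\Sigma\bigl(s+\tfrac32H^2\bigr)>0 .$$
So $\Sigma$ is a sphere. It separates, by (\ref{nonsep}).

Let $S$ be a boundary sphere which bounds a non-compact component of $M'\setminus X$. If $S$ were null-homotopic, it would bound a compact simply connected domain, and this domain would contain $X$. Then $X$ would lift homeomorphically to a non-trivial finite regular cover of $M'$; such a cover exists since $\Gamma$ is residually finite. The lift would violate (\ref{iso}).
\end{pf}

Fix this sphere $S$, and write $\area S=16\pi m^2$. Since $\sys(g)\le\area S$, it suffices to show that
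\begin{equation}\label{goal}
4\pi m\le\mu+o(d).
\end{equation}
After passing to a subsequence, we may assume that $m/d$ is bounded away from $0$, since otherwise (\ref{goal}) is trivial. Constants in the rest of \S5 may depend on this bound. Choose $\lambda\to\infty$ so slowly that $\lambda^4\varepsilon\to0$ and $\lambda^{12}d^2\to0$, and put $r_*=\lambda^4d$.

\medskip
{\bf 5.2.} The next lemma adapts the flow of \cite[\S6]{HI} to $X$. The localization by attaching cones is as in \cite{X}.

\begin{lemma}\label{imcf}
There is a Lipschitz function $\varrho:M'\to[2m,r_*]$, locally constant outside $X$, such that for almost every $r\in(2m,r_*)$,
\begin{gather}
|\{\varrho<r\}|_K\le Cr^3,\label{i1}\\
\int_{\{\varrho=r\}}|\nabla\varrho|\le4\pi r^2\Bigl(1-\frac mr\Bigr)+C(d^2+r^4),\label{i2}\\
\int_{\{\varrho=r\}\cap G}\frac1{|\nabla\varrho|}\ge4\pi r^2\Bigl(1+\frac mr\Bigr)-C(d^2+r^4).\label{i3}
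\end{gather}
\end{lemma}

\begin{pf}
Fill in the boundary spheres of $X$ by balls, and extend the metric arbitrarily. This gives a closed manifold $Y$. Let $W$ be the union of the balls, and put $K=0$ on $W$.

Call a subset of $Y$ {\it small} if its weight is at most $v_0/2$. All perimeters below tend to $0$, so by (\ref{iso}) small sets with such perimeter have weight $o(1)$. The {\it hull} of a set will mean the largest set of least perimeter among the small sets containing it. Since the weight constraint is inactive, hulls have the usual properties. By the minimizing property of $X$, the set $W$ is its own hull.

We construct an increasing family of connected sets $E_t$, starting from the ball bounded by $S$. Let $W'$ denote the union of the balls not yet contained in $E_t$. We maintain the property that $E_t^+$ and $W'$ are disjoint, and that their union is its own hull.

{\it Short time existence.} Suppose $E\cup W'$ is its own hull. Take a small smooth neighborhood $O$ of $\bar E$. Attach conical ends to it, in such a way that the retraction to $O$ does not increase area. Let $E_t$ be the flow from $E$ given by (IMCF). As $E$ is strictly outward minimizing, $E_t$ stays in $O$ for a short time.

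As $t\to0$, the hull of $E_t\cup W'$ in $Y$ tends to $E\cup W'$. The convergence holds in measure, and hence in Hausdorff distance by the density estimate for minimal surfaces. So for small $t$ the hull consists of a part in $O$, which must be $E_t^+$, and a part near $W'$, which must be $W'$.

{\it Continuation.} By uniqueness these solutions do not depend on $O$, and they fit together on a maximal interval ending at some $t_*$. If the $\delta$-neighborhood of $E_t^+$ is small, it may be included in $O$. Then (IMCF) gives $|\nabla\phi|\le C_g+C/\delta$ up to time $t$.

For $\delta$ below a threshold depending on $g$, this bound on the mean curvature gives density estimates at scale $\delta$. They show that the $2\delta$-neighborhood of $E_t^+$ exceeds $E_t^+$ in volume by at most $C\delta\area\partial E_t$. So that neighborhood is small too. By repeated doubling, $\delta$ may be chosen independent of $t$.

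Hence $E_*=\bigcup_{t<t_*}E_t$ has $C^{1,\alpha}$ boundary with bounded mean curvature, and $E_*\cup W'$ is outward minimizing.

{\it Jumps.} Replace $E_*$ by the component $F$ of the hull of $E_*\cup W'$ which contains it, and put $\phi=t_*$ on $F\setminus E_*$. The other components of the hull are balls of $W'$, because $W$ is its own hull. The total perimeter is unchanged. So the area jumps by exactly the area $a$ of the spheres swallowed by $F$.

The mean curvature of $\partial F$ vanishes off the contact set. On the contact set it agrees almost everywhere with that of $\partial E_*$, or equals $3$. So $\cH$ increases by at most $9a$. Now restart from $F$. By maximality of $t_*$, at least one ball is swallowed, so there are finitely many jumps.

{\it Estimates.} Let $A=\area\partial E_t$. Define $r=r(t)$ by letting $4\pi r^2$ be $A$ minus the area of the spheres swallowed in jumps. Then $r$ is continuous, and
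$$r(0)=2m,\qquad r'=\frac A{8\pi r},\qquad A=4\pi r^2+O(d^2).$$
Stop when $r=r_*$. Let $\varrho=r(\phi)$, with $\varrho=r_*$ on the rest of $X$. This function is constant on each boundary sphere. Since the spheres separate $M'$, it extends by constants to $M'$. The bound (\ref{i1}) follows from (\ref{iso}) and (\ref{Xest}).

The complement of $E_t$ is connected. Indeed, all but one of its components are small, and filling in a small one would decrease the perimeter. If $\Sigma=\partial E_t$ were disconnected, one of its components would therefore be non-separating, contrary to (\ref{nonsep}). So (\ref{geroch}) applies between jumps, and gives
$$\bigl(\sqrt A\,(16\pi-\cH)\bigr)'\ge-6A^{3/2}.$$
A jump lowers this quantity by at most $9a\sqrt A$, as long as it is positive. It does stay positive, since $r_*^3\ll m$. Thus $\sqrt A(16\pi-\cH)\ge16\pi\sqrt{\area S}-CA^{3/2}$, which gives
\begin{equation}\label{hawk}
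\cH\le16\pi\Bigl(1-\frac{2m}r\Bigr)+C\Bigl(\frac{d^2}{r^2}+r^2\Bigr).
\end{equation}
Comparing $E_t\cup W'$ with its union with $X\setminus G$ shows that $\area(\Sigma\setminus G)\le Cd^2$.

Finally, $|\nabla\varrho|=AH/8\pi r$. By H\"older's inequality,
$$\int_\Sigma H\le(A\cH)^{1/2},\qquad\int_{\Sigma\cap G}H^{-1}\ge\area(\Sigma\cap G)^{3/2}\,\cH^{-1/2}.$$
With (\ref{hawk}), these give (\ref{i2}) and (\ref{i3}).
\end{pf}

{\bf 5.3. Proof of Theorem \ref{penrose}.}
For $\tau$ between $\tau_a=\lambda^2d^2$ and $\tau_b=\lambda^6d^2$, let
$$f=(4\pi\tau)^{-3/2}e^{-\varrho^2/4\tau}\,\chi(2\varrho/r_*)^2,\qquad n(\tau)=\int fK,\qquad y=\log n,$$
with $\chi$ the cutoff of \S3. By (\ref{i1}), $n\le C$, and the effect of $\chi$ on the integrals below is exponentially small in $\lambda$.

Apply the coarea formula, with (\ref{i2}), (\ref{i3}) and (\ref{G}). The error terms there contribute $O(d^2/\tau+\tau)=o(d\kappa)$. Evaluating the Gaussian integrals, we get, uniformly in $\tau$,
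\begin{equation}\label{two}
y\ge(8\pi m-o(d))\kappa(\tau),\qquad
\tau\int K\frac{|\nabla f|^2}f\le B:=\frac32-(8\pi m-o(d))\kappa(\tau).
\end{equation}

The excess of volume over the lower bound (\ref{i3}) is not controlled, so we let $\tau$ vary. Since $\tau\partial_\tau f=(\varrho^2/4\tau-\frac32)f$,
$$-\frac1n\int Kf\log f=\tau y'+\frac32+\frac32\log4\pi\tau+o(d\kappa).$$
Apply Proposition \ref{entropy} to $f/n$ at the scale $\hat\tau=3n\tau/2B$. This scale lies between $(1-o(1))\tau$ and $C\tau$. We obtain
$$-(4\mu+o(d))\kappa(\tau)\le\cW_K(f/n,\hat\tau)\le\tau y'-\frac y2+\frac32\log\frac{2B}3+o(d\kappa).$$
By the definition of $B$, this gives
$$\Bigl(\frac y{\sqrt\tau}\Bigr)'\ge(8\pi m-4\mu-o(d))\,(4\pi)^{-3/2}\tau^{-2}.$$
Integrate from $\tau_a$ to $\tau_b$, and use $y(\tau_b)\le C$. Since $\sqrt{\tau_a/\tau_b}=\lambda^{-2}=o(d\kappa(\tau_a))$, we find
$$y(\tau_a)\le(4\mu-8\pi m+o(d))\kappa(\tau_a).$$
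Comparison with (\ref{two}) gives $16\pi m\le4\mu+o(d)$, which is (\ref{goal}). \qed

\section{The Lower Bounds.}

In this section we add up the masses, remove the pointwise assumption $s\ge-6$, and prove the lower bounds in the Main Theorem and Theorem \ref{tame}. We may assume $k\ge1$. From now on, $K_j$ is the weight on $M$ itself associated with $N_j$, and $\mu_j$ is the mass of $N_j$.

\begin{lemma}\label{budget}
Under the assumptions (\ref{hyp}),
$$\sum_j\mu_j\le\int x^{3/2}-V+\sum_j\int K_j(1-x^{3/2})+Cd^2 .$$
\end{lemma}

\begin{pf}
Let $Z$ be the complement of $\bigcup N_j$ in the slice at time $t_1$. Let $K_0$ be the image of $1_Z$ under the adjoint of $P$, so that $K_0+\sum K_j\le1$. By (\ref{evol}), $\Box x\le4x(1-x)$ where $x>0$. So $e^{-6t}x^{3/2}$ is a bounded subsolution, and
$$\int_MK_0x^{3/2}\ge e^{-6t_1}\int_Zx^{3/2}\ge e^{-6t_1}\Bigl(V-\sum_jV(N_j)\Bigr).$$
The last inequality is (\ref{per}) for the approximating flows with surgery. It passes to the limit because the convergence is smooth on $\{s\le0\}$. Now use $\int K_j=V(N_j)+\mu_j$.
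\end{pf}

Let $g$ run through an arbitrary minimizing sequence. Scale it so that $\vol M=\int x^2$, and call this number $V+D$. Then
\begin{equation}\label{scale}
\ws(g)=6(V+D)^{2/3}-6V^{2/3}=(4+o(1))V^{-1/3}D .
\end{equation}
We have $D>0$, since a metric with $\ws=0$ has constant curvature \cite[\S0]{A1}.

\begin{lemma}\label{conf}
Fix $\eta\in(0,\frac14]$. There is a smooth function $u\ge1-2\eta$ such that $g'=u^4g$ has $s'\ge-6$, with equality on $\{u\ge1-\eta\}$. Moreover $u\to1$ in $L^6$, and
$$\vol_{g'}M\le V+C_\eta D,\qquad\int x_{g'}^{3/2}dV_{g'}\le V+D,\qquad\int_{\{u>1-\eta\}}|\nabla u|^2\le D .$$
\end{lemma}

\begin{pf}
The function $\frac14(3x^2+1)-x^{3/2}$ is at least $c(x-1)^2$. Its integral is $V+D-\int x^{3/2}$. So (\ref{per}) gives $\int x^{3/2}\le V+D$ and $\int(x-1)^2\le CD$.

Choose a smooth non-decreasing function $b$, equal to $1$ on $[1-\eta,\infty)$, with $b(1-2\eta)$ very negative. The constant $1-2\eta$ is then a subsolution of
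$$-8\Delta u+su=-6b(u)u^5,$$
and large constants are supersolutions. So there is a solution $u\ge1-2\eta$, and $s'=-6b(u)$.

Put $a=\sqrt x$ and $w=b_+(u)^{1/2}u^2$, so that $\int w^3=\int x_{g'}^{3/2}dV_{g'}\ge V$. Multiply the equation by $b_+(u)^{1/2}u$, which is a non-decreasing function of $u$, and integrate. Using the identity $3a^2w=2a^3+w^3-(a-w)^2(2a+w)$, we get
$$4\int_{\{u>1-\eta\}}|\nabla u|^2+\int(a-w)^2(2a+w)+2\int w^3\le2\int a^3\le2(V+D).$$
This gives the last two estimates, and also $\int|a-w|^3\le2D$. On $\{u<1-\eta\}$ we have $w\le(1-\eta)^2$, so this set has volume at most $C_\eta D$. Elsewhere $w=u^2$. The remaining claims follow.
\end{pf}

{\bf Lower bound in the Main Theorem.} The metrics $g'$ satisfy (\ref{hyp}) with $d=C_\eta D$. Apply Lemma \ref{cap} to $u$ truncated to the interval $[1-\eta,1]$. It shows that $\{u\le1-\eta\}$ has $K_j$-weight $O(d^3)$. Off this set $x_{g'}=1$, so Lemma \ref{budget} gives $\sum\mu_j\le D+o(D)$.

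Summing Theorem \ref{penrose} over $j$ now gives
$$k(1-2\eta)^2\sqrt{\pi\,\sys(g)}\le k\sqrt{\pi\,\sys(g')}\le D+o(D).$$
Rescale to unit volume, use (\ref{scale}), and let $\eta\to0$. This shows that the left side of (\ref{main}) is at least $k$. \qed

\medskip
{\bf Lower bound in Theorem \ref{tame}.} Since $M$ is reducible, it has a finite cover with at least two closed hyperbolic summands. Passing to it changes $\ws$ and $\cZ^2$ by fixed factors, so we may assume $k\ge2$. Take $\eta=\frac14$ in Lemma \ref{conf}, and let $d=C_\eta D$.

Let $\varphi=K_1\zeta(u)$, where $\zeta$ is a cutoff equal to $1$ for $u\le\frac32$ and to $0$ for $u\ge2$. By (\ref{K}) and Lemma \ref{cap}, the set $\{\varphi\le\frac58\}$ has $K_1$-weight at most $Cd^3$. As in (\ref{G}), there is a level $b\in(\frac12,\frac58)$ such that $G=\{\varphi>b\}$ has perimeter at most $Cd^2$. On $G$ we have $K_1\ge\frac12$ and $\frac12\le u\le2$.

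From here on, all quantities refer to $g$. Since $\vol G=V(N_1)+o(1)$, both $G$ and $M\setminus G$ have volume at least $c$. Applying (\ref{iso}) to $U\cap G$ gives, for any $U$,
\begin{equation}\label{iso2}
\min\bigl(\vol(U\cap G),\vol(G\setminus U)\bigr)\le C(\area\partial U+d^2)^{3/2}.
\end{equation}

Let $\theta>0$ be small; the constants below do not depend on it. Choose a smooth function $0\le\omega\le\theta/d$, vanishing on $G$, with $\int_{M\setminus G}(\theta/d-\omega)\le d^2$. Let $X$ minimize $\area\partial X+\int_X\omega$ subject to $\vol(G\setminus X)\le v_0$. Comparison with $G$, and (\ref{iso2}), give
$$\area\partial X\le Cd^2,\qquad\vol(X\setminus G)\le Cd^3/\theta,\qquad\vol(G\setminus X)\le Cd^3 .$$
So $\partial X$ is smooth and non-empty, with mean curvature $\omega$ in the direction of $X$.

We now follow Gallot \cite{Ga}. Let $v(r)$ be the volume of the $r$-neighborhood of $\partial X$ in $X$, and let $A=v'$. Along a normal geodesic, let $J$ be the area element and $H$ the mean curvature of the parallel surfaces. The Riccati inequality gives
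$$(H_+^3J)'\le\bigl(-\tfrac12H_+^4+3H_+^2\Ric_-\bigr)J\le\tfrac92\Ric_-^2\,J,$$
where $\Ric_-$ is the negative part of the least Ricci eigenvalue. Hence, on every parallel surface,
$$\int H_+^3\le\mathcal Y:=C\theta^3/d+\tfrac92\int_M\Ric_-^2 .$$
By H\"older's inequality, $A'\le A^{2/3}\mathcal Y^{1/3}$. Therefore $A^{4/3}\le Cd^{8/3}+\frac43\mathcal Y^{1/3}v$.

Choose $r$ with $v(r)\in[\ell^3d^3,2\ell^3d^3]$, where $\ell^3$ is a large fixed multiple of $1/\theta$. At least half of this volume lies in $G$. Apply (\ref{iso2}) to the $r$-neighborhood of $M\setminus X$. For small $\theta$ this gives $A\ge c\ell^2d^2$, and hence $\mathcal Y\ge c/(\ell d)\ge c\theta^{1/3}/d$.

Fixing $\theta$ small enough, we conclude that $\int\Ric_-^2\ge c/d$. Finally $\Ric_-\le|z|+2x$, and $\int x^2\le C$. So $\cZ^2\ge c/d$, and $\ws\cZ^2\ge c$ by (\ref{scale}). \qed

\section{Model Metrics.}

In this final section we prove the upper bounds. We use the fact that $\sys(g)$ is attained by a branched minimal sphere \cite{MeY}. By Gauss--Bonnet, this gives
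\begin{equation}\label{gb}
\sys(g)\ge4\pi/\max\sec .
\end{equation}
Note also that $\ws(g)\le6(\vol M)^{2/3}-6V^{2/3}$ whenever $s\ge-6$.

\medskip
{\bf 7.1. No closed hyperbolic summands.} Let $M_0$ be a closed oriented 3-manifold with $k(M_0)=0$. Connected sums of graph manifolds are graph manifolds \cite{S}. Performing all sums inside graph pieces, geometrization therefore gives $M_0=H\cup G$. Here $H$ is a union of cusped hyperbolic pieces of total volume $V(M_0)$, and $G$ is a graph manifold.

By \cite{CG}, for any $\delta>0$ the manifold $G$ has metrics with $|\sec|\le\delta$ and arbitrarily small volume. These may be taken to be products near the boundary, with arbitrarily small flat boundary tori of prescribed shapes.

Join $G$ to the cusps of $H$ by collars $dt^2+e^{2w(t)}\gamma$, with $\gamma$ flat. Let $w'$ increase from $0$ to $1$, with $0\le w''\le\delta$. On the collars $\sec\le0$ and $s=-4w''-6w'^2\ge-6-4\delta$. After a slight rescaling, we obtain metrics of uniformly bounded curvature with
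\begin{equation}\label{coll}
s\ge-6,\qquad\sec\le\delta,\qquad\vol\le V(M_0)+C\delta,\qquad\int|z|^2\le\delta .
\end{equation}
With (\ref{gb}), this proves both theorems when $k=0$. An irreducible manifold with $k\neq0$ is hyperbolic, and hence tame.

\begin{remark}\label{large}
Every closed hyperbolic summand contains a knot with hyperbolic complement \cite{My}. Include these complements in $H$, and the solid tori in $G$. The same construction then gives, on any reducible $M$, metrics with $\ws$ bounded and $\sys\to\infty$ at unit volume. So no bound for $\sys$ in terms of $\ws$ holds for all metrics.
\end{remark}

{\bf 7.2. The general case.} Write $M=N_1\#\cdots\#N_k\#M_0$, with $k\ge1$ and $k(M_0)=0$. Let $m\to0$, and put $b=m^{2/3}$.

{\it The piece $M_0$.} Remove a fibered solid torus from $G$, and apply \S7.1 to the rest with $\delta=b^2$. At the new boundary, attach a collar as above which expands the torus to size $b$ and ends as a product. This can be done with $0\le w'\le\frac12$, $|w''|\le\frac12$, and volume $O(b^2)$.

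Close it up with a solid torus carrying a fixed metric, scaled by $b^2$. This fixed metric has $s\ge0$, is a product near the boundary, and contains $k$ disjoint balls of constant curvature $1$. It is obtained from a capped cylinder times $S^1$ by a connected sum with a round sphere \cite{GL}.

In each of the $k$ balls the metric is $dr^2/(1-2\nu(r)/r)+r^2g_{S^2}$, with $\nu=r^3/2b^2$. For a metric of this form, $s=4\nu'/r^2$. Given $m'=(1+o(1))m$, put $r_1=(m'b^2)^{1/3}$. Replace $\nu$ on $r\le2r_1$ by a non-decreasing function equal to $m'$ for $r\le r_1$. This preserves $s\ge0$, and keeps the curvature $O(b^{-2})$ for $r\ge r_1$. For $r\le r_1$ the metric is Schwarzschild of mass $m'$.

{\it The pieces $N_j$.} On $(N_j,h)$ solve $(-\Delta+3)\psi=2\pi\delta_p$, and put $u=1+m\psi$. Then $\psi>0$ and $\int\psi=2\pi/3$. The metric $u^4h$ has scalar curvature $(24-30u)u^{-5}\ge-6$. In normal coordinates $y$ at $p$,
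$$u^4h=\bigl(1+m\beta+m/2|y|\bigr)^4\bigl(\delta_{ij}+O(|y|^2)\bigr)$$
for a constant $\beta$, with the corresponding bounds on derivatives.

The leading term is Schwarzschild of mass $m'=m(1+m\beta)$, and the error changes the curvature by $O(u^{-4})$. So the error may be cut off where $|y|$ is a small fixed multiple of $m$, keeping $s\ge-6$. Beyond the neck the metric is then exactly Schwarzschild, and we identify this region with the one in the $j$-th ball.

{\it Estimates.} The result is a metric $g_m$ on $M$ with $s\ge-6$. Each $N_j$ gains volume $6m\int\psi+O(m^2)=4\pi m+O(m^2)$, and the piece $M_0$ has volume $V(M_0)+O(b^2)$. The largest sectional curvature is $(1+o(1))/4m^2$, attained near the necks, and the necks also dominate $\int|z|^2$. Hence, using (\ref{gb}),
$$\vol M=V+4\pi km+o(m),\qquad\sys(g_m)\ge(1-o(1))\,16\pi m^2,\qquad\cZ^2(g_m)\le C/m .$$
Thus $\ws(g_m)\le(1+o(1))\,16\pi kmV^{-1/3}$. At unit volume, $\sqrt{16\pi\,\sys(g_m)}\ge(1-o(1))\,16\pi mV^{-1/3}$. So the left side of (\ref{main}) is at most $k$, and $\ws\cZ^2\le C$ along $g_m$. This completes the proofs of the Main Theorem and Theorem \ref{tame}. \qed

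\end{document}
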